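\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\by}{\mathbf y}
\newcommand{\Fnm}{\ensuremath{F(n_1,\dots,n_k)}}

\begin{document}

\title{Breakpoints and the Metric for the Thompson--Stein Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F65}

\begin{abstract}
Let \Fnm{} be a Thompson--Stein group whose slope group is not cyclic. The known estimates for its word metric, due to Wladis, leave an exponential gap. We show that the length of a nontrivial element $f$ lies between constant multiples of $\sqrt{S(f)}$ and $S(f)$, where $S(f)$ is the least total size of two trees which reach the breakpoints of $f$ and of $f^{-1}$. In particular, word length is polynomially equivalent to the number of bits needed to write down the map. No divisibility condition on the $n_j$ is needed, both bounds are sharp, and the upper bound fails for every cyclic slope group. We also show that word length cannot be estimated within a constant factor in polynomial time, unless random subset sum problems can be solved efficiently.
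\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the word metric of the Thompson--Stein groups \Fnm. When $k=1$, the length $|f|$ of an element is comparable to the number $L(f)$ of leaves in its minimal tree-pair diagram \cite{BCS}. For $k>1$, assuming that $n_1-1$ divides every $n_j-1$, Wladis \cite{W1} proved
\begin{equation}\label{old}
\log L(f)\lesssim |f|\lesssim L(f),
\end{equation}
and showed that neither bound can be improved in terms of $L(f)$ alone.

We narrow this exponential gap to a quadratic one by measuring elements differently. A tree-pair diagram must match the leaves of one tree with those of the other. We drop this requirement, and ask only that one tree reach the breakpoints of $f$ and the other reach the breakpoints of $f^{-1}$. Let $S(f)$ be the least total number of leaves in two such trees. Let $B(f)$ be the number of breakpoints of $f$, and let $h(f)$ be the logarithm of the largest numerator or denominator in its affine pieces. Our main result (Theorems \ref{lower} and \ref{upper}) is that, whenever $\langle n_1,\dots,n_k\rangle$ is not cyclic, every $f\ne1$ satisfies
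\begin{equation}\label{new}
\sqrt{S(f)}\ \lesssim\ B(f)+h(f)\ \lesssim\ |f|\ \lesssim\ S(f)\ \lesssim\ \min\{L(f),\,B(f)h(f)\}.
\end{equation}
Since $\log L(f)\lesssim h(f)$, this contains \eqref{old} and removes its divisibility hypothesis. The substance is the inequality $|f|\lesssim S(f)$, in which $S(f)$ can be exponentially smaller than $L(f)$. For elements with boundedly many breakpoints it gives $|f|\asymp h(f)$.

Every order of magnitude between $\sqrt{S(f)}$ and $S(f)$ occurs (Theorem \ref{sharp}), so \eqref{new} does not determine all lengths up to a constant factor. One would like some other easily computed quantity which does, as for $k=1$. Theorem \ref{hard} shows that there is none, under a standard assumption on the hardness of subset sum. All our other results are unconditional.

The groups were studied by Stein \cite{St}, who proved that they are finitely presented, and they belong to the wider class treated by Bieri and Strebel \cite{BS}. Following \cite{W1}, Wladis showed that $F(n_j)$ is exponentially distorted in \Fnm{} \cite{W2}, while cyclic subgroups are undistorted \cite{W3}. To our knowledge \eqref{old} has remained the best general estimate. A similar exponential gap appears in the estimates of Burillo and Cleary for the higher-dimensional Thompson groups \cite{BC}.

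\begin{defn}[Thompson--Stein group]
Given integers $n_1,\dots,n_k\ge2$, put $n=n_1\cdots n_k$, $A=\Z[1/n]$ and $P=\langle n_1,\dots,n_k\rangle\le\Q_{>0}$. The group $G=\Fnm$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ which have slopes in $P$ and finitely many breakpoints, all in $A$.
\end{defn}

The upper bound starts from the observation that a non-cyclic slope group lets a short word imitate an affine map on a bounded interval, although the word does uncontrolled things elsewhere. We therefore use such words only as conjugators, where their behavior elsewhere cancels. This relies on the classical displacement trick for commutators; see \cite{BIP,GG} for quantitative uses of it. Three further ideas are borrowed. The comparison of word length with a number of elementary moves comes from diagram groups \cite{AGS}. Lower bounds by breakpoints and heights are standard, and Kodama \cite{K} uses heights in this way for the Lodha--Moore group. Theorem \ref{hard} follows the argument by which pseudorandomness obstructs the estimation of circuit size \cite{RR,KC}.

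\section{Representing elements using trees and moves}

Except in Remark \ref{cyclic}, we assume that $P$ is not cyclic; in particular $n\ge6$. We fix a finite generating set of $G$, and compose maps from right to left. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the group, the generating set and any parameters declared to be fixed. ``Bounded'' means $O(1)$.

\begin{defn}[PL maps, height]
A \emph{PL map} is an increasing homeomorphism, either of $\R$ or between compact intervals with endpoints in $A$, which has finitely many breakpoints, all in $A$, and whose \emph{pieces} are of the form $z\mapsto\lambda z+y$ with $\lambda\in P$, $y\in A$. The \emph{height} of a fraction in lowest terms is $h(a/b)=\log\max(|a|,|b|)$. The height $h(g)$ of a PL map is the largest height of a coefficient of one of its pieces or of an endpoint of its domain.
\end{defn}

We use three elementary facts freely.
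\begin{enumerate}
\item Boundedly many arithmetic operations on rationals of height at most $N$ produce rationals of height $O(N+1)$. This controls the heights of breakpoints, of inverses and of composites of boundedly many PL maps.
\item Each $\lambda\in P$ is a quotient $\mu/\nu$ of two products of $O(h(\lambda))$ of the $n_j$. Indeed, the $p$-adic valuations embed $P$ in a finitely generated free abelian group, and all subgroups of such a group are undistorted.
\item For every integer $q\ge1$ we have $A=qA+\Z$, since $A/\Z$ is divisible.
\end{enumerate}

\subsection{Trees which mark the breakpoints}

A \emph{tree} records a subdivision of $[0,1]$ obtained by repeatedly cutting an interval into $n_j$ equal parts, for any $j$. Each cut is a \emph{caret}, and we identify vertices with intervals. The number of leaves of $T$ is $L(T)$. The \emph{chart} $\Phi_T:[0,1]\to[0,L(T)]$ sends the leaves linearly onto consecutive unit intervals. Thus $L(f)$ is the least value of $L(T_-)$ over all expressions $f=\Phi_{T_+}^{-1}\Phi_{T_-}$.

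\begin{defn}[marking, $S(f)$]
A tree \emph{marks} the endpoints of its leaves. For $f\in G$, let $S(f)$ be the least value of $L(T_-)+L(T_+)$, where $T_-$ marks every breakpoint of $f$ and $T_+$ marks every breakpoint of $f^{-1}$. The two trees need not have the same number of leaves.
\end{defn}

\begin{lem}\label{compare}
For $f\ne1$ we have $S(f)\le2L(f)$, $S(f)\lesssim B(f)h(f)$ and $\log L(f)\lesssim h(f)$.
\end{lem}

\begin{proof}
The first inequality is clear. Choose $\nu=n^D$, with $D=O(h(f))$, so that the breakpoints of $f$ and $f^{-1}$ lie in $\nu^{-1}\Z$ and every slope is $\mu/\nu$ for some product $\mu$ of the $n_j$. If successive levels of a tree use $n_1,\dots,n_k$ cyclically, then each breakpoint can be marked with $kD$ carets. This gives the second inequality.

For the third, cut the domain and the range into $\nu$ equal parts. On a piece of slope $\mu/\nu$, cut each part of the domain into $\mu$ equal parts and each part of the range into $\nu$ equal parts. The result is a tree-pair diagram for $f$ with $\nu^2$ leaves.
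\end{proof}

\subsection{Moves and their cost}

A \emph{cell} is an interval $[i,i+1]$ with $i\in\Z$. An \emph{integral map} is a PL map between intervals with integer endpoints; we translate it to the form $[0,a]\to[0,a']$ when convenient. We write $u\oplus v$ for the map obtained by placing $u$ and $v$ side by side, and $\id_a$ for the identity of $[0,a]$.

Let $\cF$ be the group of PL maps of $\R$ which are integer translations near each end. Extending by translations, we regard integral maps as elements of $\cF$.

\begin{defn}[moves, cost]
A \emph{split} at position $i$ is a map $\id_i\oplus v\oplus\id_{i'}$, where $v:[0,1]\to[0,n_j]$ is linear. Its inverse is a \emph{merge} at position $i$. Splits and merges are \emph{moves}. The \emph{cost} $\|g\|$ of $g\in\cF$ is the least number of moves in an expression of $g$ as a product of moves and integer translations.
\end{defn}

The last subdivision in the proof of Lemma \ref{compare} shows that every cost is finite. Cost is subadditive under composition and under $\oplus$. It is invariant under inversion and under conjugation by $z\mapsto-z$.

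\begin{lem}[Cost bounds length]\label{transfer}
If $f\in G$ and $\Phi_{T_+}f\Phi_{T_-}^{-1}=\id_1\oplus u\oplus\id_1$, then
\[|f|\lesssim L(T_-)+L(T_+)+\|u\|.\]
\end{lem}

\begin{proof}
For large $R$, the map $\id_R\oplus u\oplus\id_R$ is a composite of $\|u\|$ moves between compact intervals. At most $n\|u\|$ of the initial cells are ever used by a move. Unused cells of the two margins may be deleted from every stage, and idle cells may be added at the ends. So we may take $R=1+(n_1-1)n\|u\|$. Each margin can then be produced from one cell by $n\|u\|$ splits. It follows that $f$ is a composite of $N=O(L(T_-)+L(T_+)+\|u\|)$ moves between compact intervals.

Among these factorizations into $N$ moves, choose one whose sequence of positions $(i_1,\dots,i_N)$, in order of application, is lexicographically least. If $i_{t+1}\le i_t-n$, then move $t+1$ lies entirely to the left of move $t$ and could be performed first. Hence $i_{t+1}>i_t-n$. As $i_1=i_N=0$, we obtain $\sum_t|i_{t+1}-i_t|\le2nN$.

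Now consider pairs $(a,i)$, where $[0,a]$ is the current interval and $i$ is a pointer. The factorization is a sequence of $O(N)$ steps from $(1,0)$ to $(1,0)$. Each step is either a move at the pointer, or an identity map during which the pointer changes by one.

For every integer $c$ for which it is possible, fix a PL map $M_c:[0,1]\to[0,c]$, with $M_1=\id$. Let $\Lambda_{l,r}$ split the first cell $l$ times and the last cell $r$ times, always into $n_1$ parts. Given $(a,i)$, put $e=n_1-1$ and
\[l=\Bigl\lfloor\frac{\max(0,i-3n)}e\Bigr\rfloor,\qquad r=\Bigl\lfloor\frac{\max(0,a-i-3n)}e\Bigr\rfloor,\qquad c=a-(l+r)e\le8n.\]
The map $M_c$ exists, because $[0,a]$ is a PL image of both $[0,1]$ and $[0,c]$. Set $V_{a,i}=\Lambda_{l,r}M_c$.

Let $x$ be a step from $(a,i)$ to $(a',i')$. The differences $l-l'$ and $r-r'$ are bounded, and $x$ does not touch the cells created by $\Lambda_{\min(l,l'),\min(r,r')}$. These splits therefore cancel in $V_{a',i'}^{-1}xV_{a,i}$, which consequently lies in a fixed finite subset of $G$. The product of these $O(N)$ elements is $f$.
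\end{proof}

\subsection{Affine maps on a bounded interval}

Write $\tau_y(z)=z+y$. The next lemma is where we need $P$ to be non-cyclic.

\begin{lem}\label{affine}
Fix $R$. If $\alpha(z)=\lambda z+y$ with $\lambda\in P$, $\lambda\le R$ and $y\in A$, then $\alpha$ agrees on $[-R,R]$ with an element of $\cF$ of cost $O(1+h(\alpha))$.
\end{lem}

\begin{proof}
Let $I$ be an interval of bounded length, located anywhere. To multiply by $n_j$ on $I$, split the cells meeting $I$ and translate by an integer. To divide by $n_j$, merge the blocks $[n_ji,n_j(i+1)]$ meeting $I$ and translate by an integer. Both operations have bounded cost.

Write $\lambda=\mu/\nu$ and carry out all the divisions before the multiplications. The image of $I$ never has length more than $\max(1,\lambda)|I|$. So multiplication by $\lambda$ on $I$ costs $O(1+h(\lambda))$.

It remains to translate $I$ by $y$. Let $p$ be a prime dividing $n$. As $P$ is not cyclic, it contains some $\kappa<1$ with $p$-adic valuation $v_p(\kappa)=0$. For large $j$, the element $\pi_p=n\kappa^j$ satisfies $\pi_p<1$ and $v_p(\pi_p)>0$. The group $\Z+\sum_p\pi_p^{-d}\Z$ has the form $q^{-1}\Z$ with $q$ divisible by every $p^d$. It therefore contains $y$ for some $d=O(1+h(y))$.

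For $a\in\Z$, translation by $a\pi_p^{-d}$ agrees on $I$ with $W_2^{-1}\tau_aW_1$, where $W_1$ and $W_2$ multiply by $\pi_p^d$ on $I$ and on $I+a\pi_p^{-d}$, respectively. This costs $O(d)$, whatever the size of $a$. We do this once for each $p$.
\end{proof}

We now name some maps that will be used repeatedly. For $x\in A$ and $\lambda\in P$, let $\theta^+_{x,\lambda}$ be the identity to the left of $x$ and have slope $\lambda$ to its right. Define $\theta^-_{x,\lambda}$ with the sides exchanged, and let $H$ be the group generated by all these maps.

A PL map which is the identity near $-\infty$, and whose slope is multiplied by $\lambda_1,\dots,\lambda_p$ at the points $x_1\le\dots\le x_p$, equals
\begin{equation}\label{factor}
\theta^+_{x_1,\lambda_1}\cdots\theta^+_{x_p,\lambda_p}
\end{equation}
and so lies in $H$. The group $H$ also contains the dilations and translations
\begin{equation}\label{dil}
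\delta_x=\theta^+_{x,n}\theta^-_{x,n}:z\mapsto x+n(z-x),\qquad \tau_{(n-1)x}=\delta_0\delta_x^{-1}.
\end{equation}
On any compact interval, an element of $H$ agrees with a compactly supported PL map. It is enough to check this on the generators, where an interval of length $R$ and slope $\lambda$ is compensated by an adjacent one of length $\lambda R$ and slope $1/\lambda$.

\begin{defn}[rounding map]
Write $y\in A$ as $y=\bar y+(n-1)y'$ with $\bar y\in\Z$ and $y'\in A\cap[0,1)$. Let $\psi_y$ have slopes $n$, $1$, $1/n$ on
\[[\bar y-2,\bar y-2+y'],\qquad[\bar y-2+y',\bar y],\qquad[\bar y,\bar y+ny'],\]
and be the identity elsewhere. It is supported in $[y-n-1,y+1]$, and it translates $[\bar y-1,\bar y]$ onto $[y-1,y]$.
\end{defn}

\section{Families of maps}\label{families}

We shall need to write many maps as products of conjugates by one and the same formula. We obtain this uniformity by treating all of them at once, as a single element of a product group.

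Let $J$ be any set. A \emph{family} is a function on $J$, and it is called \emph{finite} if it takes only finitely many values. Fix bounded families $\xi_1,\dots,\xi_M:J\to A$. Let $E$ be the additive group of all families $J\to A$ of the form $\beta+\sum_l\alpha_l\xi_l$, where $\beta$ and the $\alpha_l$ are finite families of rationals. Since $A=qA+\Z$, for every $q\ge1$
\begin{equation}\label{div}
\text{each $x\in E$ equals $qx'+\rho$, with $x'\in E$ and $\rho$ a finite family of integers.}
\end{equation}

\begin{defn}[admissible family]
A family $g=(g_j)\in H^J$ is \emph{admissible} if there is a finite set $\Sigma\subset\Q$ such that every piece of every $g_j$ has the form
\[z\mapsto\lambda z+\beta+\sum_l\alpha_l\xi_l(j),\qquad\lambda,\beta,\alpha_l\in\Sigma.\]
The admissible families form a group $\cH$, which contains all finite families in $H^J$.
\end{defn}

A breakpoint is the point where two pieces agree. So the breakpoints of an admissible family are uniformly bounded, both in number and in absolute value.

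\begin{lem}\label{gens}
The group $\cH$ is generated by its finite families together with the translations $\tau_x$ for $x\in(n-1)^2E$.
\end{lem}

\begin{proof}
Let $g\in\cH$. After adding dummy points at which the slope does not change, we can list the breakpoints of $g_j$ as $x_1(j)\le\dots\le x_p(j)$, with $x_i\in E$. By \eqref{factor}, $g$ is the product of an affine family $z\mapsto\lambda z+x$ in $H^J$ and families $\theta^+_{x,\lambda}$, where in each factor $x\in E$ and $\lambda$ is finite.

Apply \eqref{div} with $q=(n-1)^2$. The affine factor is $\tau_{qx'}$ times a finite family, and $\theta^+_{x,\lambda}=\tau_{qx'}\theta^+_{\rho,\lambda}\tau_{qx'}^{-1}$.
\end{proof}

\begin{thm}[Normal generation]\label{normal}
Every admissible family of compactly supported maps is a product of conjugates, in $\cH$, of finite families of compactly supported maps.
\end{thm}

\begin{proof}
Let $\cN$ be the normal subgroup formed by these products. We work in $\cH/\cN$, where germs at $\pm\infty$ are still defined, and we call a class finite if it contains a finite family. Let $\cH^+$, $\cH^-$ and $Z$ consist of the classes which are the identity near $-\infty$, near $+\infty$, and near both ends, respectively. We must show that $Z=1$. By the definition of $\cN$, every finite element of $Z$ is trivial.

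First, $\cH^+$ commutes with $\cH^-$. Suppose that $u$ is supported in $[-R,\infty)$ and $v$ in $(-\infty,R]$. Choose a compactly supported PL map $b$ with $b(-R)>R$. Then $bub^{-1}$ commutes with $v$, and the constant family $b$ lies in $\cN$. In particular, $Z$ is central in $\cH^+$.

Let $\cT^+\le\cH^+$ consist of the classes which are translations near $+\infty$. It is normal in $\cH/\cN$. The amount of translation defines a homomorphism $\pi:\cT^+\to E$ with kernel $Z$. Its image $E'$ contains $(n-1)E$, because
\[\pi\bigl(\theta^+_{0,n}(\theta^+_{x,n})^{-1}\bigr)=(n-1)x.\]
A finite element $\rho\in E'$ has a finite preimage: take any preimage, and use just one of its members on each level set of $\rho$.

We claim that $\cT^+$ is abelian. Since $Z$ is central, commutators define a biadditive map $\omega:E'\times E'\to Z$. Conjugation by $\theta=\theta^+_{0,n}$ fixes $Z$ pointwise and multiplies $\pi$ by $n$. Thus
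\[\omega(x,y)=\omega(nx,ny)=\omega(x,y)^{n^2},\]
and $\omega$ is trivial when either argument lies in $(n^2-1)E'$. By \eqref{div} with $q=(n^2-1)(n-1)$, every element of $E'$ is congruent modulo $(n^2-1)E'$ to a finite one. When $x$ and $y$ are finite, $\omega(x,y)$ is a finite element of $Z$ and hence trivial. This proves the claim.

It follows that $\sigma^+(t)=\theta t\theta^{-1}t^{-1}$ defines an endomorphism of $\cT^+$. It kills $Z$ and satisfies $\pi\sigma^+=(n-1)\pi$. Every conjugate of $\theta$ lies in $\theta\cT^+$, and so acts on $\cT^+$ just as $\theta$ does. Hence $U^+=\sigma^+(\cT^+)$ is normal in $\cH/\cN$.

Moreover, if $u=\sigma^+(t)$ and $\pi(u)$ is finite, then $u$ is finite. For in that case $\pi(t)$ is finite, so $t\in t_0Z$ with $t_0$ finite, and $u=\sigma^+(t_0)$. Define $\cT^-$, $\sigma^-$ and $U^-$ symmetrically.

For $x\in E$, equation \eqref{dil} gives $\tau_{(n-1)x}=t^+t^-$, where $t^\pm=\theta^\pm_{0,n}(\theta^\pm_{x,n})^{-1}\in\cT^\pm$. Therefore
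\[\tau_{(n-1)^2x}=\delta_0\tau_{(n-1)x}\delta_0^{-1}\tau_{(n-1)x}^{-1}=\sigma^+(t^+)\sigma^-(t^-)\in U^+U^-.\]
By Lemma \ref{gens}, any $c\in Z$ can now be written as $u^+u^-c_0$, with $u^\pm\in U^\pm$ and $c_0$ finite. Comparing germs at $+\infty$ shows that $\pi(u^+)$ is finite, so $u^+$ is finite. Likewise $u^-$ is finite. Thus $c$ is a finite element of $Z$, and $c=1$.
\end{proof}

\section{Maps of small cost}

\begin{defn}[scale]
A \emph{scale} of length $N$ is a sequence $1=\nu_0,\nu_1,\dots,\nu_N$ whose ratios $r_i=\nu_{i+1}/\nu_i$ belong to $\{n_1,\dots,n_k\}$.
\end{defn}

\subsection{Maps which follow a scale}

We write $\{x\}$ for the fractional part of $x$. The maps in the next theorem may have about $N$ pieces, each of height about $N$. Their cost is nevertheless linear in $N$, because all the pieces derive from the same few numbers.

\begin{thm}\label{local}
Fix $M$ and a finite set $\Sigma\subset\Q$. Let $(\nu_i)$ be a scale of length $N\ge1$, and let $s_1,\dots,s_M\in A$ have height at most $MN$. Let $0=t_0<\dots<t_{N+1}$ be integers with $t_{i+1}-t_i\le M$. Suppose that $g$ is an integral map on $[0,t_{N+1}]$ whose pieces over $[t_i,t_{i+1}]$ all have the form
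\[z\mapsto\lambda(z-t_i)+\beta+\sum_l\alpha_l\{\nu_is_l\}+m,\qquad\lambda,\beta,\alpha_l\in\Sigma,\quad m\in\Z.\]
Then $\|g\|=O(N)$.
\end{thm}

\begin{proof}
We may assume that $0\le s_l<1$. Call a choice of all the data in the statement, for the fixed $M$ and $\Sigma$, an \emph{instance}. We apply Section \ref{families} with $J$ the set of pairs consisting of an instance and an index $0\le i\le N$, and with $\xi_l=\{\nu_is_l\}$. Within an instance, we denote the members of a family $c$ by $c_0,\dots,c_N$. Constants below may depend on the families and auxiliary parameters chosen, but never on the instance.

\emph{Step 1: realizing admissible families.}
Call $c\in\cH$ \emph{realizable} if the following holds for every $R$ and all sufficiently large multiples $K$ of $n-1$. In each instance there is $W\in\cF$ with $\|W\|=O(N)$ and
\[W(Ki+z)=Ki+c_i(z)\qquad(|z|\le R,\ 0\le i\le N).\]
We show that every $c\in\cH$ is realizable.

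An admissible family maps $[-R,R]$ into a uniformly bounded interval, so the realizable families form a subgroup. A finite family is realizable: replace its members by compactly supported maps which agree with them on $[-R,R]$, and place these side by side. By Lemma \ref{gens}, it remains to treat $\tau_x$ for $x=\beta+\sum\alpha_l\xi_l\in(n-1)^2E$.

Choose $q\ge1$ so that all values of the $q\alpha_l$ lie in $(n-1)^2\Z$. Choose $s_l'\in A\cap[0,1)$ with $s_l-qs_l'\in\Z$; then $h(s_l')=O(N)$. Let $\xi_l'\in[0,n-1)$ be the remainder of $\nu_is_l'$ modulo $n-1$. The family $\xi_l-q\xi_l'$ is bounded and integer-valued, hence finite. So $\xi_l'\in E$, and
\[x=\beta'+(n-1)^2\sum_l\gamma_l\xi_l',\]
where the $\gamma_l$ are finite families of integers and $\tau_{\beta'}$ is a finite family in $H^J$.

It is therefore enough to realize translation by $(n-1)^2\mathbf 1_Y\xi_l'$ for $Y\subset J$. This is the commutator of the finite family equal to $\delta_0$ on $Y$, and to the identity elsewhere, with $\tau_{(n-1)\xi_l'}$. By \eqref{dil}, it is enough to realize $\delta_{\xi_l'}$.

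Write $s=s_l'$, and write $\nu_is=p_i+x_i$, where $x_i$ is the value of $\xi_l'$ and $p_i\in(n-1)\Z$. Let $R'$ and $Q$ be positive multiples of $n-1$ with $Q\ge3R'+n$. Define
\[w_i^Q(z)=\frac{p_i-Q+z}{\nu_i}=s+\frac{z-Q-x_i}{\nu_i}.\]
We claim that, for large $K\in(n-1)\Z$, there is $\Phi^Q\in\cF$ of cost $O(N)$ with
\begin{equation}\label{windows}
\Phi^Q\bigl(w_i^Q(z)\bigr)=Ki+z\qquad(|z|\le R',\ 0\le i\le N).
\end{equation}

Let $I_i=w_i^Q([-R',R'])$ and $Z_i=w_i^Q([R',Q+2n])$. The interval $I_{i+1}\cup Z_{i+1}$ lies in the interior of $Z_i$, because
\begin{align*}
w_{i+1}^Q(-R')&>s-\frac{Q+R'+n}{2\nu_i}\ge s-\frac{Q-R'}{\nu_i}\ge w_i^Q(R'),\\
w_{i+1}^Q(Q+2n)&\le s+\frac n{\nu_i}<w_i^Q(Q+2n).
\end{align*}
Start with the subdivision of $\R$ into cells. For $i=0,\dots,N-1$ in turn, cut each of the $Q+2n-R'$ intervals of length $1/\nu_i$ in $Z_i$ into $r_i$ equal parts. The map which sends the resulting intervals onto consecutive cells has cost $O(N)$, and it has slope $\nu_i$ on $I_i$. The gap between the images of $I_i$ and $I_{i+1}$ has length
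\[(p_{i+1}-Q-R')-r_i(p_i-Q+R'),\]
which is a bounded positive multiple of $n-1$. Cutting a cell into $n$ parts lengthens a gap by $n-1$ at bounded cost. So we can lengthen every gap to $K-2R'$, and an integer translation then gives \eqref{windows}.

Given $R$, take $R'\ge nR+n^2$. By Lemma \ref{affine}, some $\Delta\in\cF$ of cost $O(N)$ agrees with $\delta_s$ on all the $I_i$. Direct substitution gives $\delta_sw_i^Q=w_i^{nQ}\delta_{x_i}$. Hence $\Phi^{nQ}\Delta(\Phi^Q)^{-1}$ realizes $\delta_{\xi_l'}$, and Step 1 is complete.

\emph{Step 2: compactly supported families.}
Let $c\in\cH$ consist of compactly supported maps. We claim that, for large $K\in(n-1)\Z$, the map
\[\Pi_K(c)=\prod_{i=0}^N\tau_{Ki}c_i\tau_{Ki}^{-1}\]
has cost $O(N)$. For large $K$ the factors have disjoint supports, and $\Pi_K$ respects any given finite product of such families. By Theorem \ref{normal}, we may thus assume that $c=vbv^{-1}$, with $v\in\cH$ and $b$ a finite family of compactly supported maps.

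Let $W$ realize $v$ on an interval containing the supports of the members of $b$. Then $\Pi_K(c)=W\Pi_K(b)W^{-1}$, and each of these three factors costs $O(N)$.

\emph{Step 3: removing the spacing.}
Let $u_i:[0,a_i]\to[0,a_i']$ be integral maps, with $a_i$ and $a_i'$ bounded, whose extensions to $\R$ form an admissible family. We claim that $\|u_0\oplus\dots\oplus u_N\|=O(N)$.

After composing $u_i$ with an integral map $[0,a_i']\to[0,a_i]$ that depends only on $a_i$ and $a_i'$, we may assume that $a_i=a_i'$. The sum is then the product of its even-indexed and its odd-indexed parts. We treat the even part; the odd part is the same.

Let $\rho_i$ be the remainder of $a_0+\dots+a_{i-1}$ modulo $n-1$. For even $i$, we can lengthen block $i+1$ to $2K+\rho_{i+2}-\rho_i-a_i$ at bounded cost, since this number is congruent to $a_{i+1}$ modulo $n-1$. So a map of cost $O(N)$ translates every even block $i$ to begin at $Ki+\rho_i$. It conjugates the even part to $\Pi_K(c)$, where $c_i=\tau_{\rho_i}u_i\tau_{\rho_i}^{-1}$ for even $i$ and $c_i=\id$ for odd $i$. Step 2 now applies.

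\emph{Step 4: cutting $g$ into blocks.}
Multiplying $g$ by a fixed power of $n$ costs $O(N)$ and only enlarges $\Sigma$. So we may assume that the points $y_i=g(t_i)$ satisfy $y_{i+1}-y_i>2n$. Put $\psi=\psi_{y_1}\cdots\psi_{y_N}$.

Cutting the range of $g$ at the integers $\lfloor y_i\rfloor-n-1$, for $1\le i\le N$, expresses $\psi$ as a sum of $N+1$ integral maps on intervals of bounded length. The map $\psi^{-1}g$ sends each $t_i$ to an integer, so cutting at the $t_i$ expresses it as such a sum too.

In both sums, translate the $i$th summand so that its domain and range start at $0$. Its slopes lie in a finite set. Its constant terms are combinations of $1$, the $\{\nu_is_l\}$ and, if $i<N$, the $\{\nu_{i+1}s_l\}$, with coefficients in a finite set. Here the integers $m$ have become bounded, because the domain and range are bounded. Finally, $r_i\{\nu_is_l\}-\{\nu_{i+1}s_l\}$ is an integer in $[0,n)$. So both families of summands are admissible, and Step 3 gives
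\[\|g\|\le\|\psi\|+\|\psi^{-1}g\|=O(N).\qedhere\]
\end{proof}

\begin{cor}\label{boundedslopes}
Fix $M$ and a finite set $\Sigma\subset P$. An integral map $u$ on $[0,a]$, with $a\le M$, at most $M$ pieces and slopes in $\Sigma$, has cost $O(1+h(u))$.
\end{cor}

\begin{proof}
Let $N=\lceil1+h(u)\rceil$. Apply Theorem \ref{local} to $u\oplus\id_N$, with any scale and with $t_i=a+i-1$ for $i\ge1$. Take the $s_l$ to be the constant terms of the pieces of $u$.
\end{proof}

\subsection{Straightening one side of a tree}

\begin{defn}[staircase]
Let $(\nu_i)$ be a scale of length $N$, and let $a_0\ge1$ and $a_1,\dots,a_N\ge0$ be integers, called \emph{digits}. Put $s=\sum a_i/\nu_i$. Divide $[0,s]$ into $a_0$ intervals of length $1$, followed by $a_1$ intervals of length $1/\nu_1$, and so on. The \emph{staircase} $\phi:[0,s]\to[0,\sum a_i]$ sends these intervals linearly onto consecutive cells.
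\end{defn}

\begin{lem}[Straightening]\label{straight}
Fix $M$. Let $\phi$ be a staircase on $[0,s]$ with a scale of length $N$ and digits at most $M$. Then there are a bounded integer $a$ and a PL map $\chi:[0,a]\to[0,s]$, with at most three pieces and with slopes in a fixed finite set, such that $h(\chi)=O(N+1)$ and $\|\phi\chi\|=O(N+1)$.
\end{lem}

\begin{proof}
The case $N=0$ is trivial, so let $N\ge1$. We make two reductions, each of cost $O(N)$. First, cut every interval into $n^2$ parts and enlarge the domain by the factor $n^2$. This multiplies the digits by $n^2$, and we divide $\chi$ by $n^2$ at the end. Second, for $i=0,\dots,N-1$ in turn, cut the last interval of length $1/\nu_i$ into $r_i$ parts. We may now assume that $s\ge n+2$ and that $1\le a_i\le M'$ for all $i$, with $M'$ bounded.

Let $\chi:[0,\bar s]\to[0,s]$ be the restriction of $\psi_s$. Let $V$ be the integral map on $[0,\bar s]$ which splits the last cell $N$ times, into $r_0,\dots,r_{N-1}$ parts successively. Since $\|V\|\le N$, it suffices to show that $g=\phi\chi V^{-1}$ satisfies the hypothesis of Theorem \ref{local}.

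Put $t_0=0$, $t_i=V(\bar s-1/\nu_i)$ for $1\le i\le N$, and $t_{N+1}=t_N+1$. With the convention $\nu_{N+1}=\nu_N$, we have
\[\chi V^{-1}(z)=s-\frac1{\nu_i}+\frac{z-t_i}{\nu_{i+1}}\qquad(t_i\le z\le t_{i+1},\ 1\le i\le N).\]
The distance from $s$ of a point of $\chi V^{-1}([t_i,t_{i+1}])$ is at most $1/\nu_i$ if $i\ge1$, and at least $1/\nu_{i+1}$ if $i<N$. The distance from $s$ of a point in an interval of length $1/\nu_j$ of the staircase is at most $2M'/\nu_j$, and at least $1/\nu_{j+1}$ if $j<N$. So these sets can meet only if $|i-j|$ is bounded.

On the intervals of length $1/\nu_j$, the difference $\phi(w)-\nu_jw$ is a constant integer. For $i\ge1$, the pieces of $g$ over $[t_i,t_{i+1}]$ are therefore
\[z\mapsto\frac{\nu_j}{\nu_{i+1}}(z-t_i)-\frac{\nu_j}{\nu_i}+\{\nu_js\}+m,\qquad m\in\Z.\]
The number $\{\nu_js\}-(\nu_j/\nu_i)\{\nu_is\}$ is bounded and has bounded denominator, so these pieces have the required form. Over $[t_0,t_1]$, the relevant pieces of $V^{-1}$, $\chi$ and $\phi$ come from a finite set, except for the last piece $z\mapsto z+s-\bar s$ of $\chi$. So the required form holds there as well.
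\end{proof}

\subsection{Maps with boundedly many pieces}

We now remove the restriction on slopes from Corollary \ref{boundedslopes}. The following lemma supplies maps which cancel large slopes.

\begin{lem}\label{contract}
Fix $M$, and let $N\ge1$. Let $I\subset[-M,M]$ be an interval whose endpoints lie in $A$ and have height at most $MN$. Let $\nu$ be a product of at most $MN$ of the $n_j$. Then there is a PL map $b$ of $\R$, supported in $[-O(1),O(1)]$ and with boundedly many pieces, such that $h(b)=O(N)$ and $\|b\|=O(N)$. Its slopes lie in $\nu^{-1}\Sigma$ on $I$ and in $\Sigma$ elsewhere, where $\Sigma\subset P$ is a finite set depending only on $M$.
\end{lem}

\begin{proof}
Suppose first that $I=[0,d]$ for a bounded integer $d$. Start with the cells of $[0,d+1]$ and, following a scale which ends at $\nu$, repeatedly cut each of the last $d$ intervals. The map $\Phi$ which sends the resulting intervals onto consecutive cells has cost $O(N)$. It equals $\phi\oplus\eta$, where $\phi$ is a staircase with bounded digits and $\eta$ maps an interval of length $d/\nu$ linearly onto $[0,d]$.

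Take $a$ and $\chi$ from Lemma \ref{straight}. Then
\[\chi\oplus\eta^{-1}=\Phi^{-1}(\phi\chi\oplus\id_d):[0,a+d]\to[0,d+1]\]
has cost $O(N)$. Follow it by an integral map $[0,d+1]\to[0,a+d]$ depending only on $a$ and $d$, and conjugate by $\tau_{-a}$. This gives the required map, which we call $b_0$.

For general $I$, choose an integer power $\kappa$ of $n$ with $y=|I|/\kappa\in[n^2,n^3)$. Let $\alpha$ be the affine map taking $[0,y]$ onto $I$. It has slope $\kappa\le M$ and height $O(N)$. Take $b_0$ for $d=\bar y$, and set
\[b=\alpha\psi_yb_0\psi_y^{-1}\alpha^{-1}.\]
Since $\alpha\psi_y$ maps $[0,d]$ onto $I$, only the cost needs checking. The map $\psi_y$ costs $O(N)$ by Corollary \ref{boundedslopes}. The support of $\psi_yb_0\psi_y^{-1}$ is bounded, so Lemma \ref{affine} lets us replace $\alpha$ by an element of cost $O(N)$ without changing $b$.
\end{proof}

\begin{thm}\label{fewpieces}
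Fix $M$. An integral map $u:[0,a]\to[0,a']$, with $a,a'\le M$ and at most $M$ pieces, has cost $O(1+h(u))$.
\end{thm}

\begin{proof}
Let $N=\lceil1+h(u)\rceil$. Let $I_1,\dots,I_p$ be the intervals of the pieces, and write their slopes as $\mu_t/\mu_t'$, where $\mu_t$ and $\mu_t'$ are products of $O(N)$ of the $n_j$. Apply Lemma \ref{contract} to $I_1$ and $\mu_1'$ to obtain $b$, and to $u(I_1)$ and $\mu_1$ to obtain $b'$. Up to factors from a fixed finite set, the slope of $b'ub^{-1}$ is $\mu_t/\mu_t'$ on $b(I_t)$ for $t\ge2$, and is $1$ everywhere else.

Repeat this with $b(I_2)$, and so on. Each of the at most $M$ rounds changes the cost by $O(N)$. Throughout, the breakpoints and their images remain bounded in number and in absolute value, and the heights remain $O(N)$. At the end all slopes lie in a fixed finite set, and Corollary \ref{boundedslopes} applies.
\end{proof}

\section{The Metric on \Fnm{}}

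\subsection{The two bounds}

\begin{thm}[Metric Lower Bound]\label{lower}
For all $f\ne1$ in $G$,
\[\sqrt{S(f)}\lesssim B(f)+h(f)\lesssim|f|.\]
\end{thm}

\begin{proof}
If $g$ is a generator or the inverse of one, then $B(gf)\le B(f)+B(g)$ and $h(gf)\le h(f)+2h(g)+\log2$. This gives the second inequality by induction. The first follows from Lemma \ref{compare}.
\end{proof}

\begin{thm}[Metric Upper Bound]\label{upper}
For all $f\in G$,
\[|f|\lesssim S(f).\]
\end{thm}

\begin{proof}
Let $f\ne1$, and choose trees $T_\pm$ attaining $S=S(f)$. The points they mark have height $O(S)$, so $h(f)=O(S)$.

Suppose that the first leaves have lengths $1/\nu_\pm$, and write $f'(0)=\mu/\nu$ with $\mu,\nu$ products of $O(S)$ of the $n_j$. By adding $O(S)$ carets, we can give the first leaves of $T_-$ and $T_+$ the lengths $1/(\nu_-\nu_+\mu)$ and $1/(\nu_-\nu_+\nu)$. Then $f$ maps one linearly onto the other. Do the same for the last leaves.

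Let $x_0<\dots<x_p$ consist of the breakpoints of $f$ and the inner endpoints of the first and last leaves of $T_-$. Then
\[\Phi_{T_+}f\Phi_{T_-}^{-1}=\id_1\oplus u_1\oplus\dots\oplus u_p\oplus\id_1,\]
where the integral map $u_i$ corresponds to $I_i=[x_{i-1},x_i]$.

Let $\Gamma_i^-$ be the smallest connected subgraph of $T_-$ containing the leaves in $I_i$. Define $\Gamma_i^+$ in the same way from $T_+$ and $f(I_i)$. Let $N_i$ be one more than the total number of edges in these two graphs. The edge above a vertex $v$ lies in $\Gamma_i^-$ only if $I_i$ contains leaves both inside and outside the interval $v$. This happens for at most two values of $i$, and similarly in $T_+$. Hence $\sum N_i=O(S)$. By Lemma \ref{transfer}, it is enough to prove that $\|u_i\|=O(N_i)$.

Let $v$ be the top vertex of $\Gamma_i^-$, and let $\alpha_-$ be the affine map from $[0,1]$ onto $v$. The endpoints of $\alpha_-^{-1}(I_i)$ have height $O(N_i)$. We claim that there are a bounded integer $a$ and a PL map $\chi_-:[0,a]\to\alpha_-^{-1}(I_i)$, with at most six pieces, such that
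\[h(\chi_-)=O(N_i),\qquad\|\Phi_{T_-}\alpha_-\chi_-\|=O(N_i).\]

If $v$ is a leaf, take the identity. Otherwise, let $v'$ be the child of $v$ containing the last leaf of $I_i$, and cut $I_i$ at the left endpoint of $v'$. The right part is tiled by that last leaf and the left siblings of the vertices on the path to it, strictly below $v'$. After rescaling by a factor of height $O(N_i)$, these tiles form the subdivision of a staircase, with digits at most $n$ and a scale of length at most $N_i$. The left part is tiled similarly, using the path to the first leaf of $I_i$ and the intervening children of $v$. Its tiles form the mirror image of such a subdivision.

All carets below the tiles belong to $\Gamma_i^-$, so they can be removed by at most $N_i$ merges. Applying Lemma \ref{straight} to the right part, and its mirror image to the left part, proves the claim.

Construct $\alpha_+$ and $\chi_+$ in the same way from $f(I_i)$. Then
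\[u_i=(\Phi_{T_+}\alpha_+\chi_+)\,\bigl(\chi_+^{-1}\alpha_+^{-1}f\alpha_-\chi_-\bigr)\,(\Phi_{T_-}\alpha_-\chi_-)^{-1}.\]
The outer factors cost $O(N_i)$. Here $\alpha_+^{-1}f\alpha_-$ is an affine map between intervals whose endpoints have height $O(N_i)$. So the middle factor is an integral map between intervals of bounded length, with boundedly many pieces and height $O(N_i)$. By Theorem \ref{fewpieces}, it also costs $O(N_i)$.
\end{proof}

Together with Lemma \ref{compare}, these two theorems prove \eqref{new}.

\begin{cor}\label{consequences}
For nontrivial elements with at most a fixed number of breakpoints, $|f|\asymp h(f)$. Moreover, if $G$ is contained in another Thompson--Stein group $G'$ as a group of homeomorphisms of $[0,1]$, then $|f|_G\lesssim|f|_{G'}^2$ for all $f\in G$.
\end{cor}

\begin{proof}
We have $|f|_G\lesssim B(f)h(f)$. Apply Theorem \ref{lower} in $G$ for the first assertion, and in $G'$ for the second.
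\end{proof}

\begin{rmk}[The hypothesis on $P$ is necessary]\label{cyclic}
Let $q\ge2$ be an integer and $\varepsilon=q^{-D}$, with $D\ge2$. Let $f$ have slopes $q$, $1$, $1/q$ on $[0,\varepsilon]$, $[\varepsilon,1-q\varepsilon]$, $[1-q\varepsilon,1]$. Then $S(f)=O(D)$. The middle piece is translation by $(q-1)\varepsilon$, which can send a leaf to a leaf only if its length is at most $\varepsilon$. So $L(f)\ge q^D-q-1$.

In $F(q)$ we have $|f|\asymp L(f)$ by \cite{BCS}, and Theorem \ref{upper} fails. Every Thompson--Stein group with cyclic slope group is some $F(q)$. On the other hand, if $P$ is not cyclic and $q=n_j$, the same element has length $O(D)$ in $G$. This recovers the exponential distortion found in \cite{W2}.
\end{rmk}

\subsection{Sharpness}

Our examples consist of many copies of one map, each slightly displaced. Fix $b\in G$ with $b'(0)\ne1$, and extend it to $\R$ by the identity. Fix a compactly supported PL map $\tilde\delta$ which agrees with $\delta_0$ on $[-3,3]$, and an integer $K$ such that its support lies in $(-K/2,K/2)$.

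Given $m,D\ge2$, let $n^e$ be the least power of $n$ which is at least $K(m+1)$. For $\by\in\{0,\dots,n^{D-1}-1\}^m$, put $\varepsilon_j=(n-1)y_j/n^D$ and
\[g_\by=\prod_{j=1}^m\tau_{Kj+\varepsilon_j}\,b\,\tau_{Kj+\varepsilon_j}^{-1},\qquad f_\by(z)=n^{-e}g_\by(n^ez).\]
Distinct vectors $\by$ give distinct elements $f_\by\in G$.

\begin{lem}\label{sums}
Let $a_1,\dots,a_r$ be integers with $\sum|a_i|\le n^{D-1}$. If every $y_j$ has the form $\sum_ic_{ji}a_i$ with $c_{ji}\in\{0,1\}$, then $|f_\by|\lesssim r(m+D)$.
\end{lem}

\begin{proof}
By Lemma \ref{affine}, translation by $a_i/n^{D+e}$ on $[-1,1]$ costs $O(D+e)$. Multiplication by $n^e$ on $[-2,2]$ costs $O(m)$. Conjugating, we obtain $W_i$ of cost $O(m+D)$ which translates $[0,n^e]$ by $a_i/n^D$.

Let $C_i=\prod_j\tau_{Kj}\tilde\delta^{\,c_{ji}}\tau_{Kj}^{-1}$, which costs $O(m)$. The commutator $C_iW_iC_i^{-1}W_i^{-1}$ translates $[Kj-2,Kj+2]$ by $(n-1)c_{ji}a_i/n^D$. The absolute values of these amounts, summed over $i$, are less than $1$. So the product $U$ of the $r$ commutators translates $[Kj,Kj+1]$ by $\varepsilon_j$ for every $j$.

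Thus $g_\by=Ug_{\mathbf 0}U^{-1}$ has cost $O(r(m+D))$. Apply Lemma \ref{transfer} with both trees cutting $[0,1]$ into $n^e$ equal parts.
\end{proof}

\begin{thm}[Sharpness]\label{sharp}
There is a constant $C$ with the following property. For all integers $m\ge2$, $D\ge C\log m$ and $t\in[m+D,mD]$, some $f\in G$ satisfies
\[B(f)\asymp m,\qquad h(f)\asymp D,\qquad S(f)\asymp mD,\qquad|f|\asymp t.\]
In particular, taking $D=m$, every order from $\sqrt{S(f)}$ to $S(f)$ is attained.
\end{thm}

\begin{proof}
Consider the $n^{(D-2)m}$ vectors $\by$ with all $y_j\equiv1\pmod n$. We have $e=O(\log m)$, and the point $(Kj+\varepsilon_j)/n^e$ is a breakpoint of $f_\by$ with denominator exactly $n^{D+e}$. So $B(f_\by)\asymp m$ and $h(f_\by)\asymp D$.

A tree marking this point has, at each depth $i<D+e$, a caret whose interval contains the point in its interior. For $i\ge e\log_2n$, these intervals have length at most $n^{-e}$, so they differ for different $j$. Hence $S(f_\by)\ge m(D-e\log_2n)\ge mD/2$ if $C$ is large. Lemma \ref{compare} gives $S(f_\by)\lesssim mD$.

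By Lemma \ref{sums}, the vector $(1,\dots,1)$ gives an element of length $O(m+D)$. Balls in $G$ grow at most exponentially, so some other vector gives an element of length at least $cmD$, where $c>0$ is a constant. Pass from the first vector to the second by changing one coordinate at a time. Each change multiplies $f_\by$ by an element with boundedly many breakpoints and height $O(D)$. By Corollary \ref{consequences}, it alters the length by $O(D)$. The first element in this sequence with length at least $ct$ therefore has length $O(t)$.
\end{proof}

\subsection{Computing the metric}

We finally ask whether some other quantity estimates $|f|$ within a constant factor and is still easy to compute. An element is given to an algorithm as the list of its pieces and breakpoints, written in binary.

For an integer $c\ge2$, a \emph{random subset sum} of size $r$ is a tuple $(a_1,\dots,a_r,y)$. The $a_i$ are independent and uniform in $\{0,\dots,2^{cr}-1\}$, and $y$ is the sum modulo $2^{cr}$ of a uniformly chosen subset of them. It is a standard cryptographic assumption that, for each fixed $c$, this problem is \emph{one-way}: no probabilistic polynomial-time algorithm finds a subset with sum $y$ modulo $2^{cr}$ with non-negligible probability. Impagliazzo and Naor \cite{IN} proved that if it is one-way, then no such algorithm distinguishes a random subset sum from a uniformly random tuple with non-negligible advantage.

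\begin{thm}\label{hard}
Suppose that a function $\mathcal E:G\to\mathbb N$ is computable in polynomial time and satisfies $\mathcal E(f)\asymp|f|$ for $f\ne1$. Then, for every sufficiently large $c$, a probabilistic polynomial-time algorithm distinguishes random subset sums from uniform tuples with advantage at least $1/(2cr)$. Consequently the subset sum problem is not one-way for these $c$.
\end{thm}

\begin{proof}
Put $\ell=cr$, $m=\ell$ and $D=\ell+2$, so that $2r2^\ell\le n^{D-1}$. Suppose that $y_1,\dots,y_m\in[0,2^\ell)$ are all subset sums modulo $2^\ell$ of the same $a_1,\dots,a_r$. Then they are ordinary subset sums of the $a_i$ together with $r$ copies of $-2^\ell$. By Lemma \ref{sums},
\begin{equation}\label{test}
\mathcal E(f_\by)\le C_1r\ell.
\end{equation}
If instead the $y_j$ are independent and uniform, then $f_\by$ is uniform among $2^{\ell^2}$ elements. Since balls grow at most exponentially, $\mathcal E(f_\by)>c_1\ell^2$ with probability at least $1/2$. The positive constants $C_1$ and $c_1$ do not depend on $c$ or $r$. So for $c>C_1/c_1$, the test \eqref{test} succeeds with probability $1$ in the first case and at most $1/2$ in the second.

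We finish with the usual hybrid argument. Given $(a_1,\dots,a_r,y)$, choose $j\in\{1,\dots,m\}$ uniformly. Let $y_1,\dots,y_{j-1}$ be fresh random subset sums of the $a_i$, let $y_j=y$, and let the remaining coordinates be uniform. Accept if \eqref{test} holds. The difference between the acceptance probabilities on the two kinds of input telescopes over $j$, and it is at least $1/(2m)$.
\end{proof}

\begin{rmk}
Some complexity assumption is needed to exclude such a function $\mathcal E$. By \eqref{new}, a shortest word for $f$ has length polynomial in the size of the input, and it can be multiplied out in polynomial time. So deciding whether $|f|\le t$ is in NP, and if $\mathrm P=\mathrm{NP}$ then $|f|$ itself is computable in polynomial time.

Unconditionally, $\mathcal E(f)=B(f)h(f)$ is easy to compute up to rounding, and it satisfies $|f|\lesssim\mathcal E(f)\lesssim|f|^2$. We do not know whether a polynomial-time estimate can achieve an exponent strictly between $1$ and $2$.
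\end{rmk}

\end{document}
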